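# Maximal Payload of Gaussian Random Many-Access Channels under Per-User Error

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study the Gaussian multiple-access channel in which the number of users is proportional to the blocklength, each user is active with probability $\alpha$, and the per-user error probability is a fixed $\epsilon\in(0,1)$. Let $E$ be the energy per codeword, $\mu$ the number of active users per channel use, and $P=\mu E$ the total power. For every fixed $P>0$, we determine the largest payload up to a remainder smaller than every power of $1/E$. For $\alpha=1$, the largest number of messages per user is asymptotic to
$$\frac{1}{1-\epsilon}\bigl(1+(1-\epsilon)P\bigr)^{\frac{1}{2(1-\epsilon)\mu}} .$$
The best previously published bounds on the payload differ by a term linear in $E$. Our converse applies to all codes at every blocklength. It is met by a scheme in which each user abandons a fraction $\epsilon$ of its messages and spends their energy on announcing this to the receiver.

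## I. Introduction

The many-access channel (MnAC) of Chen *et al.* [1] models a receiver that serves a number of sporadically active users growing with the blocklength. Ravi and Koch [2], [3] found the orders of growth for which these users can attain the single-user capacity per unit-energy. They also showed that, with linearly many users, no positive rate per unit-energy is possible if the per-user error probability must vanish. In this linear regime one therefore fixes the error probability $\epsilon$ and asks for the tradeoff between payload, energy and user density. This question is due to Polyanskiy [4].

Achievability bounds based on Gaussian codebooks were given in [4]–[7] and extended to random activity in [8]. Two converses for general codes are used in this literature. One is the single-user bound, whose sharp form is the weak simplex conjecture, proved in [9]. The other follows from Fano's inequality [4], [5]. For $M$ messages per user, $\alpha=1$ and $C(x)=\frac12\ln(1+x)$, it reads
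$$(1-\epsilon)\ln M\le C(P)/\mu+H_2(\epsilon). \tag{1}$$
Silencing a fraction $\epsilon$ of the users, a form of rate sharing [10], achieves $(1-\epsilon)\ln M\approx C((1-\epsilon)P)/\mu$. Since $1/\mu=E/P$, the gap to (1) is linear in $E$.

In this paper we close this gap to all orders in $1/E$, uniformly in $\alpha$. For $\alpha=1$ we prove
$$(1-\epsilon)\ln M^*=\frac{C((1-\epsilon)P)}{\mu}+(1-\epsilon)\ln\frac1{1-\epsilon}+O\bigl(e^{-E^{1/10}}\bigr). \tag{2}$$
Thus neither the full power $P$ nor the rate-distortion gain $H_2(\epsilon)$ in (1) can be exploited. This resembles the suboptimality of linear lossy compression studied by Ancheta and Massey (see [11]). In contrast to that problem, plain time sharing is not optimal here: the second term in (2) is a strict gain over it.

The main difficulty is that the set of correctly decoded users depends on the noise and on all messages. We prove a sum-rate bound that tolerates this dependence, with a loss proportional to the number of codewords whose fate is uncertain. We then show that such codewords cost more than this loss.

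Section II sets up the model, Section III states and proves the results, and Section IV discusses other regimes. The longer proofs of lemmas are in the appendices.

## II. Problem Formulation and Preliminaries

### A. Model and Definitions

There are $\ell$ users with independent messages $W_i\in\{0,\dots,M\}$. Each nonzero value has probability $\alpha/M$, and $W_i=0$ means that user $i$ is inactive. We set $k=\alpha\ell$. The receiver observes
$$Y=\sum_{i=1}^{\ell}x_{(i,W_i)}+Z,\qquad Z\sim\mathcal N(0,I_n).$$
Logarithms are natural. For noise variance $N_0/2$, replace $E$ by $2E/N_0$.

**Definition 1.** An $(n,\ell,M,E,\epsilon)$ code consists of codewords $x_{(i,w)}\in\mathbb R^n$ with $x_{(i,0)}=0$ and $\|x_{(i,w)}\|^2\le E$, and estimates $\hat W_i=g_i(Y)$, such that
$$\frac1k\sum_{i=1}^{\ell}\Pr\{\hat W_i\ne W_i\}\le\epsilon .$$

For $\alpha=1$ this is the per-user error of [4]. In general it is the average error of [2] divided by $\alpha$, which keeps the problem nontrivial for small $\alpha$.

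**Definition 2.** Given $(M,E,\alpha)$, the density $\mu$ is $\epsilon$-achievable if an $(n,\lceil\mu n/\alpha\rceil,M,E,\epsilon)$ code exists for all sufficiently large $n$. We write $M^*$ for the largest $M$ for which $\mu$ is $\epsilon$-achievable.

A *pair* is an index $a=(i,w)$ with $w\neq0$. It is sent with probability $e^{-B}$, where
$$B=\ln(M/\alpha).$$
Note that $\sum_a e^{-B}=k$. For a set $S$ of indices, let $X_S=\sum_{a\in S}x_a$, and let $m(S)=\mathbb E|S|$ if $S$ is random. Put $\theta=1-\epsilon$ and, for $0\le t\le1$,
$$z(t)=1-\alpha+\alpha t,\qquad \varphi(t)=\frac{z(t)\ln z(t)-(1-\alpha)\ln(1-\alpha)}{\alpha},\qquad L(t)=tB+\varphi(t).$$
The function $\varphi$ is convex, with $\varphi(0)=0$ and $1+\ln t\le\varphi'(t)\le1$.

### B. Order Notations

Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on the parameter $\eta$ of Theorem 1, and $E$ is assumed large in terms of $\eta$. The notation $o(\cdot)$ refers to $n\to\infty$ with $(M,E,\alpha,\mu,\epsilon)$ fixed. Throughout,
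$$\delta=e^{-E^{1/10}},\qquad \omega=E^{1/9},\qquad s=E^{-3/4}.$$

## III. Maximal Payload

We state the results in Subsection III-A and prove the two parts of Theorem 1 in Subsections III-B and III-C.

### A. Our Main Results

**Theorem 1.** For every $\eta\in(0,1/2)$ there is an $E_0$ such that the following holds whenever $E\ge E_0$, $M\ge1$, $0<\alpha\le1$, $\eta\le\epsilon\le1-\eta$ and $\eta\le\mu E\le1/\eta$.

1) If $B\ge\eta E$ and $L(\theta)\le C(\theta\mu E)/\mu-\delta$, then $\mu$ is $\epsilon$-achievable.

2) If an $(n,\ell,M,E,\epsilon)$ code with $k/n=\mu$ exists, then $L(\theta)\le C(\theta\mu E)/\mu+\delta$.

Part 2) involves no limit in $n$ or $\ell$. Solving for $M$ gives the maximal payload.

**Theorem 2.** Fix $P>0$, $\epsilon\in(0,1)$ and $\alpha\in(0,1]$, and let $\mu=P/E$. As $E\to\infty$,
$$\ln M^*=\frac E2\,\frac{\ln(1+\theta P)}{\theta P}+\ln\alpha-\frac{\varphi(\theta)}{\theta}+O\bigl(e^{-E^{1/10}}\bigr).$$
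For $\alpha=1$, this is (2).

*Proof:* Apply Theorem 1 with a sufficiently small $\eta$, letting $k/n\to\mu$ in Part 2). Rounding $M$ to an integer changes $\ln M$ by $e^{-\Omega(E)}$. For $\alpha=1$ we have $\varphi(\theta)=\theta\ln\theta$. ∎

As $P$ ranges over $(0,\infty)$, the limit of $(\ln M^*)/E$ takes every value in $(0,1/2)$. Theorem 2 thus covers every positive rate per unit-energy below the single-user capacity per unit-energy.

The constant term has a simple origin. A user whose message has been abandoned still has energy, and it uses this energy to send a flag. The flags carry little entropy, so the receiver can decode them at no cost to the other users. When $\alpha=1$, those users then choose among only $\theta M$ messages.

### B. Proof of Part 1) of Theorem 1

Let $P=\mu E$. The hypothesis implies $B=O(E)$. Replacing $\theta$ by $\theta+e^{-\omega/2}$ therefore changes $L(\theta)$ by much less than $\delta$. So it suffices to assume
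$$L(\theta)\le C(\theta P)/\mu-e^{-\omega/2} \tag{3}$$
and to construct codes whose error is at most $1-\theta+O(e^{-\omega})+o(1)$.

User $i$ *serves* $t_iM\in\{\lfloor\theta M\rfloor,\lceil\theta M\rceil\}$ of its messages, where the average of the $t_i$ tends to $\theta$. Each served pair has its own codeword. If $\alpha\ge e^{-\omega}$, each user also has one flag vector, which it sends whenever it is active with an unserved message. If $\alpha<e^{-\omega}$, it stays silent in that case. All vectors have i.i.d. $\mathcal N(0,E(1-n^{-1/3})/n)$ entries. There are linearly many of them, so all meet the energy constraint with probability $1-o(1)$.

Let $F$ and $S$ be the sets of flags and of served pairs that are sent. With flags, direct computation gives $H(S|F)=\alpha\sum_iL(t_i)$. Without flags, the same holds up to $O(\alpha)k$. Since either $\alpha\le1/2$ or $M\ge e^B/2$, we have $z(t_i)=\Omega(1)$. As $\varphi''=\alpha/z$, the rounding of $\theta M$ costs only $O(\alpha/M^2)\le O(e^{-B})$ per active user. We can hence fix $H^*=k(L(\theta)+O(e^{-\omega}))$ with $H^*\ge H(S|F)+ke^{-\omega}$ for large $n$.

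Call $(F',S')$ *admissible* if $|F'|$ and $|S'|$ are within $n^{2/3}$ of $m(F)$ and $m(S)$, and
$$\Pr\{S=S'\mid F=F'\}\ge e^{-H^*}.$$
The decoder looks for an admissible $(F',S')$ with $\|Y-X_{F'\cup S'}\|^2\le n+n^{2/3}$ and outputs $S'$. If there is none, it declares all users inactive. The true $(F,S)$ qualifies with probability $1-o(1)$.

**Lemma 1.** With probability at least $1-e^{-\omega}-o(1)$, every $K\subseteq F\cup S$ satisfies
$$\|X_K+Z\|^2\ge n+E|K|-O(E^{3/4})\bigl(|K\cap F|+\min\{|K\cap S|,|S\setminus K|\}\bigr)-ke^{-\omega}.$$

*Proof:* See Appendix A. ∎

Condition on the messages, the noise and the transmitted vectors, and assume that $(F,S)$ is admissible and the event of Lemma 1 holds. Consider an admissible $(F',S')$ with $|S\setminus S'|=tk$ and $|F\setminus F'|=fk$, and put $u=\min\{t,|S|/k-t\}$. Then $Y-X_{F'\cup S'}=v-X'$, where $v=X_K+Z$ with $K=(F\cup S)\setminus(F'\cup S')$. The vector $X'$ is independent of the conditioning and has i.i.d. Gaussian entries of variance $p'=(t+f)P+o(1)$. We have
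$$\mathbb E e^{-\|v-X'\|^2/2}=(1+p')^{-n/2}e^{-\|v\|^2/(2+2p')}.$$
By Markov's inequality, $(F',S')$ therefore qualifies with probability at most
$$\exp\bigl\{-nC((t+f)P)+k\bigl[O(E^{3/4})(u+f)+e^{-\omega}\bigr]+o(n)\bigr\}. \tag{4}$$

We next count such candidates, ignoring $o(n)$ terms in exponents.

- If flags are used, then $\ell\le ke^{\omega}$, so there are at most $\exp\{2fk(\omega+\ln(e/f))\}$ choices of $F'$.
- There are at most $\exp\{uk\ln(e/u)\}$ choices of $S\cap S'$.
- Given these, there are at most $\binom{\ell M}{tk}\le\exp\{tk(B+\ln(e/t))\}$ choices of $S'$.
- There are also at most $\exp\{H^*-(\theta-t)k(B-O(1))\}$ choices of $S'$. Indeed, given $F=F'$, a fixed set $S_0$ lies in $S$ with probability at most $(O(1)e^{-B})^{|S_0|}$, while each admissible $S'$ has probability at least $e^{-H^*}$.

Use the first bound on $S'$ for $t\le\theta/2$ and the second otherwise. The logarithm of the number of candidates is then at most
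$$k\Bigl[\tfrac t\theta L(\theta)+O\bigl(u\ln\tfrac eu+f\ln\tfrac ef+\omega f+e^{-\omega}\bigr)\Bigr].$$
By strong concavity of $C$ on bounded intervals,
$$nC((t+f)P)\ge\tfrac t\theta\,nC(\theta P)+\Omega(E)\,k(u+f)-o(n).$$
Combining these bounds with (3) and (4), the expected number of qualifying candidates with given $(t,f)$ is at most
$$\exp\Bigl\{-k\Bigl[\tfrac t\theta e^{-\omega/2}+\Omega(E)(u+f)-O\bigl(u\ln\tfrac eu+f\ln\tfrac ef+e^{-\omega}\bigr)\Bigr]+o(n)\Bigr\}.$$
For $x\ge0$ we have $O(x\ln(e/x))-\Omega(E)x\le e^{-\Omega(E)}$. Hence the bracket is at least $e^{-\omega}$ whenever $t\ge e^{-\omega}$: the term $\Omega(E)u$ ensures this for $t\le\theta/2$, and the first term does for $t>\theta/2$.

There are polynomially many size classes. So, with probability $1-O(e^{-\omega})-o(1)$, the output satisfies $|S\triangle S'|\le3ke^{-\omega}$. In all cases the number of errors is at most the number of active users plus $k$. The error averaged over codebooks is thus at most $1-\theta+O(e^{-\omega})+o(1)$, and some codebook meeting the energy constraint attains such a bound. ∎

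### C. Proof of Part 2) of Theorem 1

Put
$$p=\theta\mu E,\qquad \tau=1+p,\qquad \lambda=\frac{E}{2\tau},\qquad \psi=\frac12\Bigl(\ln\tau-1+\frac1\tau\Bigr).$$
Then $n\psi+k\theta\lambda=nC(p)$, so we must prove
$$k\bigl[\theta(B-\lambda)+\varphi(\theta)\bigr]\le n\psi+k\delta. \tag{5}$$
Choose $\gamma=\gamma(\eta)\in(0,1/2)$ such that $x/(1+x)\le(1-2\gamma)\ln(1+x)$ for all $x\ge\eta^2$. If $\lambda>(1-\gamma)B$, then $\theta B\le(1-\gamma)C(p)/\mu$. The claim then follows from $\varphi(\theta)\le1$ and $C(p)/\mu=\Omega(E)$. We may therefore assume
$$B-\lambda\ge\gamma B=\Omega(E). \tag{6}$$

Let $\mathcal A$ be the set of pairs sent. A *selection* is a random subset of $\mathcal A$, which may depend arbitrarily on the messages, the noise and further randomness. For a selection $S$, put
$$\kappa(S)=\omega\,m(S)+ke^{-\omega}.$$

**Lemma 2.** Let $S$ be a random subset of a finite set, and let $q_a>0$ be functions of side information $\mathcal G$. Then
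$$H(S|\mathcal G)\le\mathbb E\sum_aq_a+\mathbb E\sum_{a\in S}\ln\frac1{q_a}.$$

*Proof:* Bound the entropy by the cross-entropy with the distribution $S\mapsto\prod_{a\in S}q_a/\prod_a(1+q_a)$. ∎

The next lemma says that the vectors in a selection cannot convey much more information than independent vectors could. Its proof is a continuous-time form of the dependence-balance argument for feedback channels [12].

**Lemma 3.** Let $S$ be a selection and let the vectors $v_a$ be deterministic. Put $U=\sum_{a\in S}v_a$, $\mathcal E=\mathbb E\sum_{a\in S}\|v_a\|^2$ and $Q=\sqrt s\,U+N$, where $N$ is an independent standard Gaussian vector. Let $p_a=\Pr\{a\in S\}$ and $\pi_a=\Pr\{a\in S\mid Q\}$. Then
$$I(U;Q)\le\kappa(S)+\frac{s\mathcal E}2,\qquad \mathbb E\|U-\mathbb E[U|Q]\|^2\le\mathcal E+\frac{2\kappa(S)}s,$$
$$\mathcal J:=\sum_a\mathbb E\Bigl[\pi_a\ln\frac{\pi_a}{p_a}\Bigr]\le2\kappa(S)+\frac{s\mathcal E}2 .$$

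*Proof:* See Appendix B. ∎

Our sum-rate bound charges only the selected codewords for their energy. As in wringing [13], its proof first removes structure that can be described cheaply.

**Lemma 4.** Let $\mathcal H$ be a deterministic set of pairs, let $T$ be a selection, and let $S=T\triangle(\mathcal A\cap\mathcal H)$. Then
$$h(X_T+Z)-h(Z)\le n\psi+\lambda\,m(T)+O(E^{3/4})\,\kappa(S).$$

*Proof:* See Appendix C. ∎

For $a=(i,w)$, let $\theta_a=\Pr\{\hat W_i=w\mid W_i=w\}$, and define
$$\mathcal H=\{a:\theta_a\ge1/2\},\qquad \Delta=\sum_ae^{-B}\min\{\theta_a,1-\theta_a\}.$$
Let $D$ be the set of pairs that are sent and correctly decoded. Let $\Phi$ be the expected number of inactive users declared active. The expected number of errors is $k-m(D)+\Phi$, so
$$\Gamma:=m(D)-k\theta\ge\Phi\ge0 .$$

Let $J$ contain each user independently with probability $\rho=\gamma^2/(50\omega)$. Consider the pairs $a\in\mathcal A\setminus D$ whose user lies in $J$ and that satisfy $e^{-\omega}\le\theta_a\le1-e^{-\omega}$. Place each of them in a set $R$, independently, with probability $\min\{1,\theta_a/(1-\theta_a)\}$. Then
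$$\rho(\Delta-ke^{-\omega})\le m(R)\le\rho\Delta. \tag{7}$$
Put $T=D\cup R$, $V=\mathcal A\setminus T$ and $S=T\triangle(\mathcal A\cap\mathcal H)$. Since $m(D\triangle(\mathcal A\cap\mathcal H))=\Delta$, we have $m(S)\le2\Delta$.

We shall give $V$ to the receiver. The next lemma shows that the few missed pairs withheld from it can then be nearly recovered.

**Lemma 5.** We have
$$H(R\mid Y,J,V,D)\le\Bigl(\frac\gamma2B+O(\omega E^{3/4})\Bigr)m(R)+O(ke^{-\omega}).$$

*Proof:* See Appendix D. ∎

Write $W=(W_1,\dots,W_\ell)$. Since $J$ is independent of $(W,Z)$, the chain rule gives
$$H(W)+h(Z)=h(Y|J)+H(W|Y,J)\le H(V)+h(Y|V,J)+H(W|Y,V,J).$$
Subtracting $X_V$ from $Y$ shows that $h(Y|V,J)\le h(X_T+Z)$. Hence
$$H(W)-H(V)\le h(X_T+Z)-h(Z)+H(D|Y,J,V)+H(R|Y,J,V,D). \tag{8}$$

To bound $H(D|Y,J,V)$, consider the declared pairs $(i,\hat W_i)$ with $\hat W_i\ne0$ whose user does not occur in $V$. Their expected number is at most $2k$, and they include $D$. Each of the others belongs to an inactive user or to a user occurring in $R$. Applying Lemma 2 to these others with weights $e^{-\omega}$ yields
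$$H(D|Y,J,V)\le\omega\bigl(\Phi+m(R)\bigr)+2ke^{-\omega}. \tag{9}$$

To bound $H(V)$, let $V_i$ be the message of user $i$ in $V$, or $0$ if there is none. Let $t_i$ be the fraction of the pairs of user $i$ that lie in $\mathcal H$, and put $z_i=z(t_i)$. Assign the weight $e^{-B}$ to each pair of user $i$ outside $\mathcal H$, the weight $e^{-B-\omega}$ to each of its pairs in $\mathcal H$, and the weight $z_i+\alpha e^{-\omega}$ to the value $0$. These weights sum to at most $1+2\alpha e^{-\omega}$, and the last one is at least $e^{-\omega}$.

The probability $\Pr\{V_i=0\}$ exceeds $z_i$ by at most the probability that user $i$ has a pair in $T\setminus\mathcal H\subseteq S$. Moreover, $V\cap\mathcal H\subseteq S$. The cross-entropy bound therefore gives
$$H(V)\le\sum_iH(V_i)\le B\,m(V)-\sum_iz_i\ln z_i+\omega\,m(S)+2ke^{-\omega}.$$
Since $H(W)=kB-\ell(1-\alpha)\ln(1-\alpha)$, it follows that
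$$H(W)-H(V)\ge B\,m(T)+\alpha\sum_i\varphi(t_i)-2\omega\Delta-2ke^{-\omega}. \tag{10}$$
The sum $\alpha\sum_it_i=m(\mathcal A\cap\mathcal H)$ is within $\Delta+\Gamma$ of $k\theta$. By convexity, and because $|\varphi'(\theta)|=O(1)$,
$$\alpha\sum_i\varphi(t_i)\ge k\varphi(\theta)-O(\Delta+\Gamma). \tag{11}$$

Insert (9)–(11) and Lemmas 4 and 5 into (8), and use $m(T)=k\theta+\Gamma+m(R)$. This gives
$$\begin{aligned}
&k\bigl[\theta(B-\lambda)+\varphi(\theta)\bigr]+\bigl(B-\lambda-O(\omega)\bigr)\Gamma+\Bigl(B-\lambda-\frac\gamma2B-O(\omega E^{3/4})\Bigr)m(R)\\
&\qquad\le n\psi+O(\omega E^{3/4})\Delta+O(E)\,ke^{-\omega}.
\end{aligned}$$
By (6), the coefficient of $\Gamma$ is positive and that of $m(R)$ is $\Omega(E)$. By (7), the term containing $m(R)$ is then at least $\Omega(E/\omega)\Delta-O(E)ke^{-\omega}$.

Now $E/\omega=E^{32/36}$, whereas $\omega E^{3/4}=E^{31/36}$. So this term absorbs $O(\omega E^{3/4})\Delta$. The remaining error $O(E)ke^{-\omega}$ is at most $k\delta$, which proves (5). ∎

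## IV. Other Regimes

Theorem 1 allows $\alpha$ to be exponentially small in $E$. For $M=1$, the model is the recovery of the support of a sparse binary vector under Hamming distortion, a problem of the type studied in [10], [14]. Here $L(\theta)=\theta(1+\ln(1/\alpha))+O(\alpha)$. Theorem 1 thus gives, to all orders, the smallest number of measurements over all matrices whose columns have squared norm at most $E$.

Two cases are not settled here. The first is the exact tradeoff at a fixed small payload. The second is the case where $P\to0$ as $E\to\infty$, in which the single-user bound eventually becomes active. We have not optimized the exponent $1/10$ or made $E_0$ explicit.

## Appendix A: Proof of Lemma 1

Condition on messages with $|F\cup S|\le2k$, and recall that $k/n=O(1/E)$. With probability $1-o(1)$, the following three statements hold.

- All transmitted vectors have squared norm $E+o(1)$.
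- For $K_0\in\{\emptyset,S\}$, we have $\|X_{K_0}+Z\|^2=n+E|K_0|+o(n)$.
- For all $K'\subseteq F\cup S$ and all signs, $\|\sum_{a\in K'}\pm x_a\|^2\ge(E-O(\sqrt E))|K'|$.

The last holds because an $n\times j$ standard Gaussian matrix has smallest singular value at least $\sqrt n-\sqrt j-t$ with probability at least $1-e^{-t^2/2}$ [15].

Let $\zeta_a=\langle x_a,X_{K_0\setminus\{a\}}+Z\rangle$. Given $x_a$ with $\|x_a\|^2\le2E$, this is a centered Gaussian variable of variance $O(E)$. Hence $(|\zeta_a|-E^{3/4})^+$ has conditional mean $e^{-\Omega(\sqrt E)}$. By Markov's inequality, with probability at least $1-e^{-\omega}-o(1)$,
$$\sum_{a\in F\cup S}(|\zeta_a|-E^{3/4})^+\le ke^{-\omega}/4$$
for both choices of $K_0$.

Write $X_K=X_{K_0}+\sum_{a\in K\triangle K_0}\pm x_a$ and expand the square. This gives
$$\|X_K+Z\|^2\ge n+E|K|-O(E^{3/4})|K\triangle K_0|-ke^{-\omega}/2-o(n).$$
The lemma follows by choosing the $K_0$ closer to $K$. ∎

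## Appendix B: Proof of Lemma 3

We have $\Pr\{S=S_0\}\le\Pr\{S_0\subseteq\mathcal A\}\le e^{-B|S_0|}$, so $H(S)\ge B\sum_ap_a$. Lemma 2 with weights $\pi_a$ gives $H(S|Q)\le\sum_ap_a(1-\ln p_a)-\mathcal J$. Writing $I=I(S;Q)=I(U;Q)$, we obtain
$$\mathcal J\le I+\sum_ap_a\Bigl(1+\ln\frac{e^{-B}}{p_a}\Bigr)\le I+\kappa(S). \tag{12}$$
The last step applies $1+\ln x\le x$ to $x=e^{-B-\omega}/p_a$.

Realize $Q$ as $Q_s/\sqrt s$, where $Q_t=tU+N_t$ and $(N_t)$ is an independent standard Brownian motion. Let $\hat U_t=\mathbb E[U|Q_t]$. This is also the conditional mean given the path up to time $t$, because $Q_t$ is a sufficient statistic.

We use two standard facts. By Duncan's theorem [16], $2I=\int_0^s\mathbb E\|U-\hat U_t\|^2dt$. By the innovation theorem [17], $\beta=Q_s-\int_0^s\hat U_t\,dt$ has law $\mathcal N(0,sI_n)$. Consequently,
$$2I=\mathbb E\langle U,\beta\rangle=\sum_a\mathbb E\bigl[\pi_a\langle v_a,\beta\rangle\bigr].$$
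For any random variable $\zeta$, the variational formula for relative entropy gives
$$\mathbb E[\pi_a\zeta]\le\mathbb E\bigl[\pi_a\ln(\pi_a/p_a)\bigr]+p_a\ln\mathbb Ee^{\zeta}. \tag{13}$$
Hence $2I\le\mathcal J+s\mathcal E/2$. Together with (12), this proves the bounds on $I$ and $\mathcal J$. The mean-square error is nonincreasing in $t$, so at $t=s$ it is at most $2I/s$. ∎

## Appendix C: Proof of Lemma 4

Write $\kappa=\kappa(S)$.

*Step 1: Removing shared components.* Start with $v_a=x_a$. Suppose there are a unit vector $u$ and a number $t\ge\omega$ such that the set $\mathcal C=\{a\in\mathcal H:\langle v_a,u\rangle\ge t\}$ satisfies $e^{-B}|\mathcal C|\ge e^{-t^2/(4\tau)}$. Then replace $v_a$ by $v_a-tu$ for all $a\in\mathcal C$, and repeat.

Each replacement lowers $\|v_a\|^2$ by at least $t^2$, so the process stops. At that point, for every unit vector $u$ and every $t\ge\omega$,
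$$e^{-B}\,\bigl|\{a\in\mathcal H:\langle v_a,u\rangle\ge t\}\bigr|<e^{-t^2/(4\tau)}. \tag{14}$$
Let $(\mathcal C_j,t_j,u_j)$ be the steps taken, and let $n_j=|T\cap\mathcal C_j|$. Then $X_T=\sum_{a\in T}v_a+\sum_jn_jt_ju_j$. Comparison with a geometric distribution gives
$$H(n_j)\le\frac{t_j^2}{2\tau}\mathbb En_j+2e^{-t_j^2/(2\tau)}\le\frac{t_j^2}{2\tau}\mathbb En_j+2e^{-\omega^2/(4\tau)}e^{-B}|\mathcal C_j| .$$
For each $a$, we have $\sum_{j:a\in\mathcal C_j}t_j^2\le E-\|v_a\|^2$. In particular, $\sum_je^{-B}|\mathcal C_j|\le kE/\omega^2$. With $\mathcal E(K)=\mathbb E\sum_{a\in K}\|v_a\|^2$, it follows that
$$h(X_T+Z)\le h\Bigl(\sum_{a\in T}v_a+Z\Bigr)+\lambda\,m(T)-\frac{\mathcal E(T)}{2\tau}+ke^{-\omega}. \tag{15}$$

Let $G=\mathcal A\cap\mathcal H$, and let $Y_0$ be $\sum_{a\in G}v_a+Z$ minus its mean. Put $\sigma_a=-1$ for $a\in\mathcal H$ and $\sigma_a=1$ otherwise, and let $U=\sum_{a\in S}\sigma_av_a$. Then $\sum_{a\in T}v_a+Z$ is a translate of $Y_0+U$.

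Let $\Pi$ be the projection onto the span of the eigenvectors of $\Sigma=\sum_{a\in\mathcal H}e^{-B}v_av_a^{\mathsf T}$ with eigenvalue above $\omega^2$, and let $r$ be its rank. A prime denotes a component in the range of $\Pi$, and a double prime denotes a component in its kernel. Energies $\mathcal E'$ and $\mathcal E''$ are defined accordingly. With $Q=\sqrt s\,U+N$,
$$h(Y_0+U)\le I(U;Q)+h(Y_0'+U'|Q)+h(Y_0''+U''|Q). \tag{16}$$
By Lemma 3, $I(U;Q)=O(E^{3/4})\kappa$.

*Step 2: The range of $\Pi$.* Assume $r>0$. Subtracting $Q'/\sqrt s$ turns $Y_0'+U'$ into $Y_0'-N'/\sqrt s$. By independence of the users, its second moment is at most $r(1+1/s)+\mathcal E'(G)$. Since $\mathcal E'(G)\ge r\omega^2$,
$$h(Y_0'+U'|Q)-h(Z')\le\frac r2\ln\Bigl(1+\frac1s+\frac{\mathcal E'(G)}r\Bigr)\le\frac{\ln E}{\omega^2}\,\mathcal E'(G).$$
Using $\mathcal E'(G)\le\mathcal E'(T)+E\,m(S)$, we obtain
$$h(Y_0'+U'|Q)-h(Z')\le\frac{\mathcal E'(T)}{2\tau}+O(E^{3/4})\kappa. \tag{17}$$

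*Step 3: A moment bound in the kernel.* Let $u$ be a unit vector in the kernel of $\Pi$, and let $\xi_a=\langle v_a,u\rangle/\omega$. Independence and $\ln x\le x-1$ give
$$\ln\mathbb Ee^{\langle u,Y_0''\rangle/\omega}\le\frac1{2\omega^2}+\sum_{a\in\mathcal H}e^{-B}\bigl(e^{\xi_a}-1-\xi_a\bigr).$$
The terms with $\xi_a\le1$ contribute at most $u^{\mathsf T}\Sigma u/\omega^2\le1$. By (14), the others contribute at most $\sum_{j\ge1}e^{j+1-j^2\omega^2/(4\tau)}\le1/2$. By Jensen's inequality, every $v$ in the kernel with $\|v\|^2\le E$ thus satisfies
$$\ln\mathbb E\exp\frac{\langle v,Y_0''\rangle}{\omega\sqrt E}\le2. \tag{18}$$
The same proof applies to the vector $Y^{(i)}$ obtained from $Y_0''$ by deleting the centered contribution of user $i$.

*Step 4: The kernel of $\Pi$.* Let $\hat U=\mathbb E[U''|Q'']$. Expanding the square,
$$\mathbb E\|Y_0''+U''-\hat U\|^2=\mathbb E\|Y_0''\|^2+\mathbb E\|U''-\hat U\|^2+2\mathbb E\langle Y_0'',U''\rangle-2\mathbb E\langle Y_0'',\hat U\rangle .$$
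The first term is at most $n-r+\mathcal E''(G)$. By Lemma 3, applied to the vectors $\sigma_av_a''$, the second is at most $\mathcal E''(S)+2E^{3/4}\kappa$.

For the third term, suppose that $a=(i,w)$ is sent. Then
$$Y_0''=Y^{(i)}+\mathbf 1\{a\in\mathcal H\}v_a''-b_i,$$
where $b_i$ is the mean subtracted for user $i$. The Cauchy–Schwarz inequality and the definition of $\Pi$ give $\|b_i\|\le\omega$. The variable $\zeta_a=\sigma_a\langle v_a'',Y^{(i)}\rangle/(\omega\sqrt E)$ is independent of $W_i$, and $\zeta_a\le\omega+e^{\zeta_a-\omega}$. By (18),
$$\mathbb E\sum_{a\in S}\zeta_a\le\omega\,m(S)+ke^{2-\omega}.$$
Hence
$$\mathbb E\langle Y_0'',U''\rangle\le-\mathcal E''(S\cap\mathcal H)+O(\omega\sqrt E)\kappa .$$

For the fourth term, write $\hat U=\sum_a\pi_a\sigma_av_a''$ with $\pi_a=\Pr\{a\in S\mid Q''\}$. Then (13), (18) and Lemma 3 yield
$$-\mathbb E\langle Y_0'',\hat U\rangle\le\omega\sqrt E\,\bigl(\mathcal J+2m(S)\bigr)=O(E^{3/4})\kappa .$$

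Since $\mathcal E''(G)+\mathcal E''(S)-2\mathcal E''(S\cap\mathcal H)=\mathcal E''(T)$, the four terms sum to at most $n-r+\mathcal E''(T)+O(E^{3/4})\kappa$. Bounding the conditional entropy by the cross-entropy with $\mathcal N(\hat U,\tau I_{n-r})$ gives
$$h(Y_0''+U''|Q)-h(Z'')\le(n-r)\psi+\frac{\mathcal E''(T)}{2\tau}+O(E^{3/4})\kappa. \tag{19}$$
As $\psi\ge0$, the lemma follows from (15), (16), (17) and (19). ∎

## Appendix D: Proof of Lemma 5

We rerun the given decoder with the users outside $J$ simulated. The resulting test is smoothed by Gaussian noise, an idea related to the reverse-hypercontractivity method of [18].

Give the receiver $Q=\sqrt s\,X_R+N$ in addition to $(Y,J,V,D)$. By Lemma 3, this lowers the conditional entropy of $R$ by at most
$$I(X_R;Q)\le\kappa(R)+E^{1/4}m(R). \tag{20}$$
The receiver knows $X_R+Z$ and all sent pairs outside $R$. It can therefore form
$$\tilde Y=\sum_{j\in J}x_{(j,W_j)}+Z_1,\qquad Z_1=\frac{Z+\sqrt s\,N}{1+s}.$$
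The vectors $Z_1$ and $Z_2=Z-Z_1$ are independent Gaussian vectors with variances $1/(1+s)$ and $s/(1+s)$ per coordinate. For each value of $J$ and each pair $a=(i,w)$, define
$$f_a(y)=\Pr\Bigl\{g_i\Bigl(y+\sum_{j\notin J}x_{(j,W_j)}+Z_2\Bigr)=w\Bigr\}.$$
Then $\sum_a\mathbb Ef_a(\tilde Y)=\sum_i\Pr\{\hat W_i\ne0\}\le2k$. A change of the mean of $Z_2$ and the Cauchy–Schwarz inequality give
$$f_a(y')\ge f_a(y)^2e^{-2\|y-y'\|^2/s}. \tag{21}$$

We claim that every $a$ with $\Pr\{a\in R\}>0$ satisfies
$$\Pr\bigl\{f_a(\tilde Y)<e^{-33\omega/s}\bigm|a\in R\bigr\}\le\gamma/2. \tag{22}$$
To prove this, condition throughout on $W_i=w$ and $i\in J$. Let $\Xi=(J,(W_j)_{j\in J})$. Let $\mathcal O$ be either of the events $\{\hat W_i=w\}$ and $\{\hat W_i\ne w\}$. Both have probability at least $e^{-\omega}$ and are independent of $J$.

Conditioning on $\mathcal O$ moves the law of $(W_j)_{j\ne i}$ from its product law by a relative entropy of at most $\omega$. Expand this relative entropy by the chain rule. By convexity, dropping conditioning variables does not increase any term. As each $j\neq i$ lies in $J$ with probability $\rho$, the law of $\Xi$ moves by a relative entropy of at most $\rho\omega$. By Pinsker's inequality, it moves by at most $\gamma/10$ in total variation.

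Let $\mathcal B$ be the event $\Pr\{\hat W_i=w\mid\Xi\}<\theta_a/2$. Bayes' rule gives $\Pr\{\mathcal B\mid\hat W_i=w\}\le\Pr\{\mathcal B\}/2$. Hence $\Pr\{\mathcal B\}\le\gamma/5$, and therefore
$$\Pr\{\mathcal B\mid\hat W_i\ne w\}\le3\gamma/10 .$$

Outside $\mathcal B$ we have $\mathbb E[f_a(\tilde Y)\mid\Xi]\ge e^{-\omega}/2$. Given $\Xi$, the vector $\tilde Y$ thus lies in the closed set $\mathcal K=\{f_a\ge e^{-\omega}/4\}$ with probability at least $e^{-\omega}/4$. Any Gaussian measure $\nu$ with covariance at most $I_n$ satisfies the concentration inequality [19]
$$\nu(\mathcal K)\,\nu\{y:\operatorname{dist}(y,\mathcal K)>d\}\le e^{-d^2/4}.$$
Taking $d=4\sqrt\omega$ and using (21), we find that, outside $\mathcal B$,
$$\Pr\{f_a(\tilde Y)<e^{-33\omega/s}\mid\Xi\}\le4e^{-3\omega}.$$
Conditioning on $\hat W_i\ne w$ multiplies probabilities by at most $e^{\omega}$, and the final coin that defines $R$ is independent of everything else. So the left-hand side of (22) is at most $3\gamma/10+4e^{-2\omega}\le\gamma/2$, as claimed.

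Now apply Lemma 2 with the weights $q_a=e^{-\omega}\bigl(e^{-B}+f_a(\tilde Y)\bigr)$. Their expected sum is at most $3ke^{-\omega}$. By (22),
$$H(R\mid Y,J,V,D,Q)\le3ke^{-\omega}+\Bigl(\omega+\frac{33\omega}s+\frac\gamma2B\Bigr)m(R).$$
Adding (20) proves the lemma. ∎
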